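\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,inner=2.5cm,outer=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\big\Vert#1\big\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[Compact resolvent of the Fokker-Planck operator]
{A short proof of Li's compactness criteria for the resolvent of the
Fokker-Planck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.-X. Li's criteria for the Fokker-Planck operator to
have a compact resolvent when the Hessian of the potential is bounded only from
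above. We use a bounded multiplier that approaches its limits slowly, so that
the gain can be read off from a pointwise inequality. The weighted estimates
improve as well: the exponents $1/16$ and $1/80$ of the main theorem are
replaced by any numbers below $1/3$ and $1/8$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Given a real potential $V\in C^2(\R^n)$, consider the Fokker-Planck operator
\[
 P=y\cdot\partial_x-\partial_xV(x)\cdot\partial_y-\Delta_y+\frac{|y|^2}{4}-\frac n2
\]
in the position and velocity variables $(x,y)\in\R^{2n}$. We say that $P$ has a
compact resolvent if its closure in $L^2(\R^{2n})$, taken from
$C_0^\infty(\R^{2n})$, does. Much of the interest in this property comes from
the following problem, posed in \cite[Conjecture 1.2]{HN}.

\begin{conjecture}[Helffer and Nier]
Compactness of the resolvent of $P$ is equivalent to compactness of the
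resolvent of the Witten Laplacian
$-\Delta_x+\frac14|\partial_xV|^2-\frac12\Delta_xV$.
\end{conjecture}

Helffer and Nier showed that compactness passes from $P$ to the Witten
Laplacian. As far as we know, the converse is open in general. Write
\[
 F=\partial_xV,\qquad H=(\partial_{x_ix_j}V)_{1\le i,j\le n},\qquad
 \jb{\cdot}=(1+|\cdot|^2)^{1/2},
\]
and let $|H|$ be the operator norm of $H$. Building on \cite{HeN,HN}, Li
\cite{Li12} proved the converse when $|H|\le C\jb F^{\gamma}$ for some
$\gamma<4/3$; see \cite{LZ} for an extension to magnetic fields. Such a
condition does not distinguish $V$ from $-V$, whereas the Witten Laplacian
does. In \cite{Li18} Li found criteria that restrict only the positive
eigenvalues of $H$. Later estimates that are sensitive to the sign of $V$
concern polynomial or homogeneous potentials \cite{BNV,BS1,BS2}, and we know of
no proof of Li's criteria other than the original one.

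This note gives a much shorter proof, with better exponents. Below,
$\Vert\cdot\Vert$ is the norm of $L^2(\R^{2n})$, estimates are asserted for all
$u\in C_0^\infty(\R^{2n})$ with constants independent of $u$, and
\[
 N(u)=\Vert Pu\Vert+\Vert u\Vert .
\]

\begin{theorem}\label{main}
Assume that the eigenvalues $\lambda_j(x)$ of $H(x)$ satisfy, for some
constant $C_0$,
\begin{equation}\label{hyp}
 \sum_{j:\ \lambda_j(x)>0}\lambda_j(x)\le C_0\jb{F(x)}^{4/3},\qquad x\in\R^n.
\end{equation}
\begin{enumerate}[(i)]
\item For every $0<\theta<1/3$ we have
\[
 \norm{|F|^\theta u}\le C\,N(u).
\]
If $|F(x)|\to\infty$ as $|x|\to\infty$, then $P$ has a compact resolvent.
\item For every $0<\kappa<1/8$ and every $\alpha\ge0$ we have
\[
 \norm{|H|^\kappa u}+\norm{\big|\alpha|F|^2-\Delta_xV\big|^\kappa u}\le C\,N(u).
\]
If $\alpha|F|^2-\Delta_xV\to+\infty$ as $|x|\to\infty$, or merely
$|F|+|H|\to\infty$, then $P$ has a compact resolvent.
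\end{enumerate}
\end{theorem}

The choice $\theta=1/16$, $\kappa=1/80$ gives the main theorem of \cite{Li18}.
The second theorem of that paper follows from the same two lemmas, and it too
can be strengthened.

\begin{theorem}\label{second}
Let $0<\beta<2$ and $\tau\ge0$, and assume that the matrix
\[
 A=(a_{ij})_{1\le i,j\le n}=\tau\jb F^{\beta}FF^T-H+\tau I
\]
is positive semidefinite at every $x\in\R^n$. Then, with
$\theta=\frac{2-\beta}{12-\beta}$ and $\kappa=\frac{\theta}{2+2\theta}$,
\[
 \norm{|F|^\theta u}+\sum_{i,j}\norm{|a_{ij}|^\kappa u}\le C\,N(u).
\]
If $|F|+\sum_{i,j}|a_{ij}|\to\infty$ as $|x|\to\infty$, then $P$ has a compact
resolvent.
\end{theorem}

\begin{corollary}\label{cor}
Let $n=1$. If $\tau|V'|^\gamma-V''\to+\infty$ as $|x|\to\infty$ for some
$\tau\ge0$ and $2<\gamma<4$, then $P$ has a compact resolvent.
\end{corollary}

\begin{remark}
Li treats $\beta=4/5$ and $\gamma=14/5$, with the exponents $1/20$ and $1/80$
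in Theorem \ref{second}. For this $\beta$ our exponents are $3/28$ and $3/62$.
They imply Li's, because $t^b\le1+t^{c}$ for $t\ge0$ and $0<b\le c$. We do not
claim that our exponents are optimal. Under the two-sided condition of
\cite{Li12}, the estimate in Theorem \ref{main}(i) holds with $\theta=2/3$.
\end{remark}

The general scheme is that of \cite{Li18}, where it is attributed to
N.~Lerner. One pairs $Pu$ with $mu$, where $m$ is a bounded function of
$s=F\cdot y$ and $|y|$, and the transport part of $P$ produces the positive
term $|F|^2\partial_sm$. Under \eqref{hyp}, Li takes
\[
 m=\frac{2s}{(1+|y|^8+s^2)^{1/2}}\cdot\frac{|y|^2}{1+|y|^2}.
\]
Here $\partial_sm$ vanishes at $y=0$ and decays like $|s|^{-3}$, so that
$|F|^2\partial_sm$ gives no gain by itself. It has to be combined with a second
term of the commutator, and the estimates are then extracted through a chain of
bracket inequalities and interpolations. We keep Li's scale $|y|^4$, but take
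\[
 m=\frac{s}{|s|+|s|^a+\jb y^4},\qquad \frac12<a<1 .
\]
Now $\partial_sm$ is positive everywhere and decays only like $|s|^{a-2}$. As a
result, the estimate in (i) follows from one integration by parts and a
pointwise inequality. Part (ii) needs in addition a single use of the
uncertainty principle in one variable. Multipliers with a barely integrable
derivative are a familiar device in smoothing estimates for Schr\"odinger
equations; see for instance \cite{Doi}. For Theorem \ref{second} we use a
variant of Li's second multiplier, changed so that $\partial_s m$ does not
vanish at $y=0$. The argument is then pointwise in the same way.

\section{Proof of the main results}

We first fix some notation and record two elementary estimates. The weighted
estimates of Theorems \ref{main} and \ref{second} are proved in Subsections
\ref{s1} and \ref{s2}. The standard passage from a weighted estimate to
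compactness, which is left implicit in \cite{Li18}, is Lemma \ref{compact} in
Subsection \ref{s3}. It is the only place where outside results are used.

Put
\[
 X_0=y\cdot\partial_x-F\cdot\partial_y,\qquad s=F(x)\cdot y,\qquad r=\jb y .
\]
The letters $C$ and $c$ denote positive constants that may change from line to
line. Since $X_0$ is real and divergence free,
\[
 \operatorname{Re}\,(Pu,u)_{L^2}
 =\Vert\partial_yu\Vert^2+\frac14\Vert yu\Vert^2-\frac n2\Vert u\Vert^2
 =\norm{\big(\partial_y+\tfrac y2\big)u}^2\ge0 .
\]
Hence, with a constant depending only on $n$,
\begin{equation}\label{energy}
 \Vert\partial_yu\Vert+\Vert ru\Vert\le C\,N(u).
\end{equation}
We call a real continuous function $w$ on $\R^{2n}$ \emph{controlled} if
\[
 \int w\,|u|^2\,dx\,dy\le C\,N(u)^2,\qquad u\in C_0^\infty(\R^{2n}).
\]
No sign is imposed on $w$. Sums and positive multiples of controlled functions
are controlled, and so is any continuous function lying below a controlled one.
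By \eqref{energy}, $r^2$ is controlled.

The next lemma is a form of the uncertainty principle.

\begin{lemma}\label{up}
Let $A(x)$ be a continuous, real symmetric, positive semidefinite matrix. Let
$\theta>0$ and $\kappa=\theta/(2+2\theta)$. If $(y^TAy)^\theta$ is controlled,
then so is $|A|^{2\kappa}$.
\end{lemma}

\begin{proof}
Fix $x$ with $A(x)\ne0$, and put $v=u(x,\cdot)$ and $h=|A(x)|^{2\kappa}$. After
a rotation in $y$ we have $y^TAy\ge|A|y_1^2$. Outside the slab
$S=\{|y_1|\le h^{-1/2}\}$ this gives $(y^TAy)^\theta\ge(|A|/h)^\theta=h$. On
$S$ we use $|v(y)|^2\le\int_\R|v||\partial_{y_1}v|\,dy_1$ to get
\[
 h\int_S|v|^2\,dy\le2h^{1/2}\int|v||\partial_{y_1}v|\,dy
 \le\frac h2\int|v|^2\,dy+2\int|\partial_yv|^2\,dy .
\]
Adding the two regions,
\[
 \frac h2\int|v|^2\,dy\le\int\Big(2|\partial_yv|^2+(y^TAy)^\theta|v|^2\Big)\,dy .
\]
This is trivially true when $A(x)=0$. Integrate in $x$ and use \eqref{energy}.
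\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s1}
The integration by parts requires no assumption on the potential.

\begin{lemma}\label{mult}
Let $\Phi(s,r)$ be a real $C^1$ function on $\R\times[1,\infty)$. Assume that
$\Phi$ and its partial derivatives $\Phi_s,\Phi_r$ are bounded, and that
$\Phi_s\ge0$. Then
\[
 \Phi_s\Big(\frac12|F|^2-y^THy\Big)+\frac sr\,\Phi_r,
\]
evaluated at $s=F\cdot y$ and $r=\jb y$, is controlled.
\end{lemma}

\begin{proof}
The function $m=\Phi(F\cdot y,\jb y)$ is $C^1$. Since $X_0s=y^THy-|F|^2$ and
$X_0r=-s/r$,
\[
 -X_0m=\Phi_s\big(|F|^2-y^THy\big)+\frac sr\,\Phi_r,\qquad
 \partial_ym=\Phi_sF+\Phi_r\frac yr .
\]
Integrating by parts in $2\operatorname{Re}\,(Pu,mu)_{L^2}$ gives
\begin{align*}
 -\int(X_0m)|u|^2
 ={}&2\operatorname{Re}\,(Pu,mu)_{L^2}
 -2\int m\Big(|\partial_yu|^2+\Big(\frac{|y|^2}4-\frac n2\Big)|u|^2\Big)\\
 &-2\operatorname{Re}\int\bar u\,\partial_ym\cdot\partial_yu .
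\end{align*}
As $m$ is bounded, the first two terms on the right are at most $CN(u)^2$ by
\eqref{energy}. For the third,
\[
 2|u||\partial_ym||\partial_yu|
 \le\frac12\Phi_s|F|^2|u|^2+2\Phi_s|\partial_yu|^2+2|\Phi_r||u||\partial_yu| .
\]
The integral of the last two summands is at most $CN(u)^2$, again by
\eqref{energy}. Moving the first summand to the left proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hyp}, the matrix $A=C_0\jb F^{4/3}I-H$ is positive semidefinite. Set
\[
 G=|F|^2+y^TAy+r^6\ge1 .
\]
Young's inequality gives $C_0\jb F^{4/3}|y|^2\le\frac14|F|^2+Cr^6$, and hence
\begin{equation}\label{G}
 \frac12|F|^2-y^THy\ge\frac14G-Cr^6 .
\end{equation}
Given $0<\theta<1/3$, let $a=(1+3\theta)/2\in(1/2,1)$ and
\[
 \Phi=\frac sD,\qquad D=|s|+|s|^a+r^4 .
\]
Then $\Phi$ is $C^1$, also at $s=0$, with
\[
 \Phi_s=\frac{(1-a)|s|^a+r^4}{D^2},\qquad \Phi_r=-\frac{4r^3s}{D^2}.
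\]
In particular
\[
 |\Phi|\le1,\qquad 0<\Phi_s\le r^{-4},\qquad|\Phi_r|\le4,\qquad
 \Big|\frac sr\,\Phi_r\Big|\le4r^2 .
\]
Lemma \ref{mult} and \eqref{G} show that $\frac14\Phi_sG-Cr^2$ is controlled.
Therefore $\Phi_sG$ is controlled.

We bound $\Phi_sG$ from below. Since $t\mapsto t^a$ is subadditive and
$|s|^a+r^4\ge1$,
\[
 D^a\le|s|^a+(|s|^a+r^4)^a\le2(|s|^a+r^4),
 \qquad\text{so that}\qquad \Phi_s\ge\frac{1-a}2D^{a-2}.
\]
Moreover $|s|\le|F|r\le G^{1/2}G^{1/6}=G^{2/3}$ and $r^4\le G^{2/3}$, so
$D\le3G^{2/3}$. It follows that
\[
 \Phi_sG\ge c\,G^{1+\frac23(a-2)}=c\,G^\theta .
\]
Thus $G^\theta$ is controlled. Since $G\ge|F|^2$, this proves the estimate
in (i).

Since also $G\ge y^TAy$, Lemma \ref{up} shows that $|A|^{2\kappa}$ is
controlled for $\kappa=\theta/(2+2\theta)$. As $\theta$ runs through $(0,1/3)$,
this $\kappa$ runs through $(0,1/8)$, and $2\kappa\le\theta$. The estimate in
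(ii) now follows from (i) and the inequalities
\[
 |H|\le|A|+C_0\jb F^2,\qquad
 \big|\alpha|F|^2-\Delta_xV\big|\le\alpha|F|^2+n|H| .
\]
Finally, each of the conditions at infinity in the theorem makes the controlled
function $|F|^{2\theta}+|H|^{2\kappa}$ tend to infinity, so Lemma \ref{compact}
applies.
\end{proof}

\subsection{Proof of Theorem \ref{second}}\label{s2}
We apply Lemma \ref{mult} with a different $\Phi$.

\begin{proof}[Proof of Theorem \ref{second}]
Let $A$ be the matrix in the statement, $G=|F|^2+y^TAy$ and $p=4/(2-\beta)>2$.
Young's inequality gives $\tau\jb F^\beta s^2\le\frac14|F|^2+C\jb s^p$, and
hence
\[
 \frac12|F|^2-y^THy=\frac12|F|^2+y^TAy-\tau\jb F^\beta s^2-\tau|y|^2
 \ge\frac14G-C\jb s^p-\tau r^2 .
\]
Take
\[
 \Phi=\Big(2-\frac1r\Big)\phi(s),\qquad\phi(s)=\int_0^s\jb t^{-p}\,dt .
\]
The function $\phi$ is bounded, odd and increasing. So Lemma \ref{mult}
applies, and
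\[
 \jb s^{-p}\le\Phi_s\le2\jb s^{-p},\qquad
 \frac sr\,\Phi_r=\frac{s\phi(s)}{r^3}\ge\phi(1)\,\frac{\jb s-2}{r^3}.
\]
Consequently
\[
 w=\jb s^{-p}G+\jb s r^{-3}+r^2
\]
is controlled. Each of its three terms is at most $w$, so
\[
 G=\big(\jb s^{-p}G\big)\big(\jb sr^{-3}\big)^p\big(r^2\big)^{3p/2}
 \le w^{1+5p/2}=w^{1/\theta}.
\]
Thus $G^\theta$ is controlled, and by Lemma \ref{up} so is
$|F|^{2\theta}+|A|^{2\kappa}$. Since $|a_{ij}|\le|A|$, this gives the estimate,
and Lemma \ref{compact} gives the compactness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\beta=\gamma-2$. For $\tau'\ge\tau$ we have
\[
 \tau'\jb{V'}^\beta(V')^2-V''+\tau'\ge\big(\tau|V'|^\gamma-V''\big)+\tau' .
\]
The right side tends to $+\infty$, and it is nonnegative on $\R$ if $\tau'$ is
large. Apply Theorem \ref{second} with $\tau'$ in place of $\tau$.
\end{proof}

\subsection{Compactness of the resolvent}\label{s3}
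We use two classical facts, valid for every potential $V\in C^\infty(\R^n)$.
\begin{enumerate}[(a)]
\item The closure of $P$ is maximal accretive; that is,
$(1+P)C_0^\infty(\R^{2n})$ is dense in $L^2$ \cite[Proposition 5.5]{HN}.
\item For each $\chi\in C_0^\infty(\R^{2n})$ there are $\varepsilon,C>0$ such
that $\Vert\chi u\Vert_{H^\varepsilon}\le CN(u)$. This is H\"ormander's local
subelliptic estimate \cite{Ho}. The bracket condition holds because
$[\partial_{y_j},X_0]=\partial_{x_j}$.
\end{enumerate}

\begin{lemma}\label{compact}
Let $V\in C^2(\R^n)$. If some controlled function $w=w(x)\ge0$ tends to
infinity as $|x|\to\infty$, then $P$ has a compact resolvent.
\end{lemma}

\begin{proof}
By a partition of unity and mollification, choose $V_k\in C^\infty(\R^n)$ with
$|\partial_xV_k-F|\le1/k$ on $\R^n$. The corresponding operators $P_k$ satisfy
\begin{equation}\label{approx}
 \Vert(P-P_k)u\Vert\le\frac1k\Vert\partial_yu\Vert .
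\end{equation}
Given $g\in L^2$, (a) provides $u_k\in C_0^\infty$ with $(1+P_k)u_k\to g$. By
accretivity and by \eqref{energy} applied to $P_k$, the norms $\Vert u_k\Vert$
and $\Vert\partial_yu_k\Vert$ are bounded. Hence $(1+P)u_k\to g$ by
\eqref{approx}. Since also $\Vert(1+P)u\Vert\ge\Vert u\Vert$, the closure of
$1+P$ has a bounded inverse on $L^2$.

This inverse maps the unit ball into the $L^2$ closure of
$B=\{u\in C_0^\infty:N(u)\le4\}$, so it remains to show that $B$ is precompact.
By \eqref{approx} and \eqref{energy}, $P_1B$ is bounded in $L^2$. By (b) for
$P_1$ and Rellich's theorem, $\chi B$ is therefore precompact for each
$\chi\in C_0^\infty(\R^{2n})$. Finally, $w+r^2$ is controlled and tends to
infinity on $\R^{2n}$. So the $L^2$ norm of $u$ outside a large ball is small,
uniformly for $u\in B$, and $B$ is precompact.
\end{proof}

\end{document}
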